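# The Sperner property for connected graphs: every order, the strong property, and general host graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Tomon proved that the poset of connected graphs on $n$ labelled vertices is Sperner when $n$ is sufficiently large. We prove this for every $n$, and we show that the poset is strongly Sperner for large $n$. We also show that $K_n$ can be replaced by any host graph of edge-connectivity at least $32\ln n$, and that the order $\ln n$ is best possible. Finally, the poset of Hamiltonian graphs is Sperner for large $n$.

## 1. Introduction

Graphs are simple, and spanning subgraphs are identified with their edge sets. For a connected graph $\Gamma$ with $n$ vertices and $m$ edges, let $\mathcal C(\Gamma)$ be the set of connected spanning subgraphs of $\Gamma$, ordered by inclusion. Level $k$ consists of those with $k$ edges. Put $M=\lceil m/2\rceil$.

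A graded poset is *Sperner* if some level is a largest antichain. It is *strongly Sperner* if, for every $j$, no family without a chain of $j+1$ elements is larger than the union of the $j$ largest levels.

**Previous results.** Katona asked whether $\mathcal C(K_n)$ is Sperner. Smith and Tomon [9] proved that, for sufficiently large $n$, level $M$ is its unique largest antichain. They gave no explicit threshold, and I know of no later improvement. They also asked whether $\mathcal C(\Gamma)$ is Sperner for every connected $\Gamma$, and whether the poset of Hamiltonian graphs is Sperner.

**New results.** The first theorem answers Katona's question completely.

**Theorem 1.** *For every $n\ge1$, level $M$ is the unique largest antichain of $\mathcal C(K_n)$.*

Let $U$ be an up-set of subsets of an $m$-element set, with levels $U_k$. For $X\subseteq U_k$, let $\Delta X$ be the set of members of $U_{k-1}$ contained in a member of $X$. We say that $U$ is *normal at $k$* if it satisfies the normalized matching condition
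$$|\Delta X|\,|U_k|\ge |X|\,|U_{k-1}|\qquad\text{for all }X\subseteq U_k .$$

**Theorem 2.**

(a) *For $n\ge2$, the poset $\mathcal C(K_n)$ is normal at every $k$ with $8n\ln n\le k\le m$.*

(b) *For all sufficiently large $n$, the poset $\mathcal C(K_n)$ is strongly Sperner.*

The next theorem answers the question about general host graphs in the negative. It also determines, up to a constant factor, the edge-connectivity that forces the Sperner property.

**Theorem 3.**

(a) *If $\Gamma$ has $n\ge2$ vertices and edge-connectivity at least $32\ln n$, then level $M$ is the unique largest antichain of $\mathcal C(\Gamma)$.*

(b) *For arbitrarily large $n$, there is an $n$-vertex graph $\Gamma$ of edge-connectivity at least $\frac17\ln n$ such that $\mathcal C(\Gamma)$ is not Sperner.*

**Theorem 4.** *Fix $d\ge1$, let $n$ be sufficiently large, and put $m=\binom n2$. For every graph $F$ on $[n]$ of maximum degree at most $d$, level $M$ is a largest antichain among the graphs on $[n]$ containing a copy of $F$. In particular, the poset of Hamiltonian graphs is Sperner for large $n$.*

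Theorems 2, 3(a) and 4 use a criterion that applies to arbitrary up-sets. An element $e$ of $A\in U$ is *pivotal* if $A-e\notin U$. Let $b(A)$ be the number of pivotal elements of $A$, with $b(A)=0$ for $A\notin U$. For connected graphs, $b$ counts bridges. Let $\nu_k$ be the uniform measure on all $k$-subsets of the ground set.

**Theorem 5.** *Let $U$ be an up-set and $1\le k\le m$. Suppose that*
$$\mathbb E_{\nu_k}\big[(3m)^{b}\big]\le \tfrac32. \tag{1}$$
*Then $U$ is normal at $k$. If also $k>M$, then $|\Delta X|>|X|$ for every nonempty $X\subseteq U_k$.*

Theorem 5 is related to the partial shadow theorem conjectured by Bollobás and Eccles and proved by Chao and Yu [2]. That theorem bounds $|\Delta X|$ using a worst-case bound on $b$. Condition (1) needs only an exponential moment.

We do not settle the strong Sperner property for small $n$, normality below level $8n\ln n$, or the question in [9] about unlabelled graphs.

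## 2. Preliminaries

For $X\subseteq U_k$, let $\nabla X\subseteq U_{k+1}$ be the family of $(k+1)$-sets containing a member of $X$. The following lemma is Sperner's classical argument.

**Lemma 6.** *Let $U$ be a nonempty up-set. Suppose that $|\Delta X|>|X|$ for every $k>M$ and every nonempty $X\subseteq U_k$. Then $U_M$ is a largest antichain. It is the only one if some $(M-1)$-set lies outside $U$.*

*Moreover, for each $k<M$ there is an injection $U_k\to U_{k+1}$ sending each set to a superset. Thus $|U_k|$ is nondecreasing up to $M$ and strictly decreasing afterwards.*

*Proof.* Let $k<M$ and $\emptyset\ne X\subseteq U_k$. Double counting gives $(k+1)|\nabla X|\ge(m-k)|X|$, so $|\nabla X|\ge|X|$. Hall's theorem gives the injections. Equality $|\nabla X|=|X|$ forces $m=2k+1$ and forces $X$ to be closed under exchanging one element. In that case $X$ consists of all $(M-1)$-sets.

Given an antichain, replace its top layer $X$ by $\Delta X$ if that layer lies above $M$. Replace its bottom layer $X$ by $\nabla X$ if that layer lies below $M$. Each operation gives an antichain that is at least as large, and strictly larger outside the equality case just described. Repeating these operations proves the lemma. ∎

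If $\Gamma$ has $n\ge4$ vertices, some vertex has degree at most $m/2$. So some spanning subgraph with $M-1$ edges is disconnected, and the condition for uniqueness holds for $\mathcal C(\Gamma)$.

We use two further standard facts.

**Couplings.** Let $\mu$ and $\mu'$ be probability measures on a lower and a higher level. By the weighted form of Hall's theorem, they can be coupled as $H\subseteq G$ if and only if, for every family $X$ in the lower level, the sets containing a member of $X$ have $\mu'$-measure at least $\mu(X)$. The analogous condition from above is also equivalent. In particular, normality at $k$ gives such a coupling of the uniform measures on nonempty levels $U_{k-1}$ and $U_k$.

**Transfer.** Let $\mathbb P_p$ select each element independently with probability $p$. Since $k$ is a mode of $\operatorname{Bin}(m,k/m)$, every event $\mathcal E$ satisfies
$$\nu_k(\mathcal E)\le(m+1)\,\mathbb P_{k/m}(\mathcal E). \tag{2}$$

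## 3. Proof of Theorem 1

Write $\mathcal C=\mathcal C(K_n)$. The cases $n\le3$ are immediate. Fix $n\ge4$, an integer $k$ with $M\le k<m$, and a nonempty family $X\subseteq\mathcal C_{k+1}$. By Lemma 6, it suffices to prove $|\Delta X|>|X|$.

A graph with $j+1$ components has at most $\binom{n-j}2$ edges. Hence a connected graph with $b$ bridges has at most $\binom{n-b}2+b$ edges. This expression is nonincreasing for integers $0\le b\le n-1$.

### The cases $4\le n\le7$

For $G\in\mathcal C_{k+1}$, the last bound gives $b(G)\le1$ when $n=4,5$, and $b(G)\le2$ when $n=6,7$. Since $m$ is odd for $n=6,7$, in all four cases
$$b(G)\le 2k+1-m.$$
Thus every $G\in\mathcal C_{k+1}$ covers at least $m-k$ members of $\mathcal C_k$. Every member of $\mathcal C_k$ is covered by exactly $m-k$ graphs, so $|\Delta X|\ge|X|$.

Suppose equality holds. Then $\nabla\Delta X=X$, and every member of $X$ has exactly $2k+1-m\ge1$ bridges. The complements of the members of $\mathcal C_k$ are the bases of a truncation of the cographic matroid. Hence any two members of $\mathcal C_k$ are linked by single-edge exchanges within $\mathcal C_k$. It follows that $\Delta X=\mathcal C_k$ and $X=\mathcal C_{k+1}$. But $k+1\ge n$, so $\mathcal C_{k+1}$ contains a Hamiltonian graph, which has no bridge. This is a contradiction.

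### The case $n\ge8$

Call a non-bridge edge $e$ of $G$ *critical* if $G-e$ has more bridges than $G$. Let $r(G)$ be the number of critical edges, and put $t=\lfloor3n/8\rfloor$. The first half of the next proof is a version of [9, Lemma 7].

**Lemma 7.** *Every $G\in\mathcal C_{k+1}$ satisfies $2b(G)+r(G)\le2t$.*

*Proof.* Write $b=b(G)$ and $r=r(G)$. Let $S$ be the set of bridges and critical edges, and let $G-S$ have $j+1$ components. The edge cuts of $G$ contained in $S$ form an $\mathbb F_2$-vector space of dimension $j$.

Each bridge is a cut, and each critical edge lies in a cut consisting of two critical edges. A maximal linearly independent collection of these cuts still covers $S$. Hence $j\ge b+r/2$, and
$$\frac m2+1\le k+1\le\binom{n-j}2+2j=:f(j).$$

It remains to show that $j\le t$. Regard $f$ as a convex quadratic on the reals. We have $f(n-1)=2n-2\le m/2$. For $n\ge10$,
$$f\Big(\frac{3n+1}8\Big)=\frac{25n^2+46n+41}{128}<\frac m2+1,$$
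because $7n^2-78n+87>0$. For $n=8,9$ we have $t=3$ and $f(4)=m/2$. In every case, convexity excludes $t<j\le n-1$. ∎

Let $0<\lambda\le1/(2t)$, and for $G\in\mathcal C_{k+1}$ put
$$\alpha(G)=\frac{k+\lambda r(G)}{k+1-b(G)}.$$
For each non-bridge edge $e$, let $G$ send weight $\alpha(G)-\lambda$ to $G-e$ if $e$ is critical, and weight $\alpha(G)$ otherwise. These weights are positive, and each $G$ sends total weight $k$. We will choose $\lambda$ so that every $H\in\mathcal C_k$ receives less than $k$. This gives $k|X|<k|\Delta X|$, as required.

First take $\lambda=1/(2t)$ and suppose that $H$ has a bridge. Put $\beta=\min(b(H),t)$. Each graph $G=H+e$ has at most $\beta$ bridges, so Lemma 7 gives
$$\alpha(G)\le\frac{k+1-b(G)/t}{k+1-b(G)}\le1+\frac{\beta(1-1/t)}{k+1-\beta}.$$

Delete all bridges of $H$. If a non-edge $e$ of $H$ joins two of the resulting components, then $e$ is critical in $H+e$. The number of such non-edges is at least
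$$m-\binom{n-\beta}2-\beta=\beta\Big(n-\frac{\beta+3}2\Big).$$
Since $H$ has $m-k\le k$ non-edges, it receives at most
$$k+\frac{\beta}{2t}\left(\frac{2(t-1)k}{k+1-\beta}-n+\frac{\beta+3}2\right).$$
The bracket increases with $\beta$. At $\beta=t$, it is negative exactly when
$$\frac{2(t-1)^2}{k+1-t}<n-\frac{5t}2+\frac12. \tag{3}$$

The right side of (3) is at least $n/16+1/2$. Since $k\ge n(n-1)/4$, the left side is at most
$$\frac{(3n-8)^2}{4(2n^2-5n+8)}.$$
This is less than $1$ for $n=8,9$, and less than $9/8$ for $n\ge10$. So (3) holds.

By continuity, every $H$ with a bridge still receives less than $k$ when $\lambda$ is slightly smaller than $1/(2t)$. Fix such a $\lambda$. If $H$ has no bridge, then neither does $H+e$, and $\lambda r(H+e)<1$. Thus $\alpha(H+e)<1$ for every non-edge $e$, and $H$ also receives less than $k$. This proves Theorem 1. ∎

## 4. Proof of Theorem 5

For a random $k$-set $A$, let $D(A)$ be the relative entropy of its law with respect to $\nu_k$, using natural logarithms. If $A$ is supported on $X$, then $D(A)\ge\ln(1/\nu_k(X))$, with equality when $A$ is uniform on $X$.

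The next inequality is known; it is a special case of the entropy contraction of Cryan, Guo and Mousa [3]. We include a proof.

**Lemma 8.** *If $e$ is a uniformly random element of $A$, then $D(A-e)\le(1-1/k)D(A)$.*

*Proof.* List $A$ in uniformly random order as $x_1,\dots,x_k$, and put $D_i=D(\{x_1,\dots,x_i\})$. For $1\le i<k$ and $\ell=m-i+1$, the chain rule gives
$$D_{i+1}-2D_i+D_{i-1}=I(x_i;x_{i+1}\mid x_1,\dots,x_{i-1})-\ln\frac{\ell}{\ell-1},$$
where $I$ denotes mutual information.

Given $x_1,\dots,x_{i-1}$, the elements $x_i,x_{i+1}$ are distinct and have a common marginal $\pi$ on $\ell$ points. Their joint law is therefore supported on a set of $(\pi\otimes\pi)$-measure $1-\sum_z\pi(z)^2\le1-1/\ell$. So their mutual information is at least $\ln(\ell/(\ell-1))$. Hence $D_i$ is convex in $i$. Since $D_0=0$, the lemma follows. ∎

Put $\rho_i=\nu_i(U_i)$. Deleting a uniform element from a uniform $k$-set shows that
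$$\rho_k-\rho_{k-1}=\frac1k\,\mathbb E_{\nu_k}b\ge0. \tag{4}$$
Let $\emptyset\ne X\subseteq U_k$, and write $x=\nu_k(X)$ and $y=\nu_{k-1}(\Delta X)$. We prove that
$$y\rho_k\ge x\rho_{k-1}\qquad\text{and}\qquad y>(1-1/k)x. \tag{5}$$
The first inequality is normality. For $k>M$, the second gives
$$\frac{|\Delta X|}{|X|}>\frac{k-1}{m-k+1}\ge1.$$

**Case 1: $x\le1/2$.** Choose $A$ uniformly from $X$ and $e$ uniformly from $A$. Let $\beta=\mathbb P(A-e\notin U)$, so that $\mathbb E\,b(A)=k\beta$. By (1) and Jensen's inequality,
$$x\big((3m)^{k\beta}-1\big)\le\tfrac12.$$
Thus $(3m)^{k\beta}\le1/x$. Writing $L=\ln(1/x)=D(A)$, Lemma 8 gives
$$D(A-e)\le L-\beta\ln(3m). \tag{6}$$

On its support, the law of $A-e$ has density at least $1/(mx)$ with respect to $\nu_{k-1}$. So the outcomes outside $U$ contribute at least $\beta(L-\ln m)$ to $D(A-e)$. Together with (6), this rules out $\beta=1$. In particular, $y>0$.

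By the log-sum inequality, the outcomes in $\Delta X$ contribute at least
$$(1-\beta)\ln\frac{1-\beta}{y}\ge(1-\beta)\ln\frac1y-\beta.$$
Adding the two contributions and comparing with (6) gives $(1-\beta)\ln(1/y)\le(1-\beta)L$. Hence $y\ge x$, and (5) follows from (4).

**Case 2: $x>1/2$.** Since $(3m)^b\ge1+2mb$, condition (1) gives $\mathbb E_{\nu_k}b\le1/(4m)$. Also $\rho_k>1/2$, so (4) yields
$$\frac{\rho_{k-1}}{\rho_k}\ge1-\frac1{2km}\ge2^{-1/m}. \tag{7}$$

Let $W=U_{k-1}\setminus\Delta X$, and put $w=\nu_{k-1}(W)$ and $w'=\nu_k(\nabla W)$. Since $\nabla W\subseteq U_k\setminus X$, we have $w'\le\rho_k-x<1/2$.

If $W\ne\emptyset$, apply Lemma 8 to the complement of a uniform member of $W$. This gives $w'\ge w^{1-1/(m-k+1)}$. Therefore $w<1/2$ and $w\le2^{-1/m}w'$. The latter inequality also holds when $W=\emptyset$. By (7),
$$1-\frac y{\rho_{k-1}}=\frac w{\rho_{k-1}}\le\frac{w'}{\rho_k}\le1-\frac x{\rho_k}.$$
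This is the first inequality of (5). The second follows from it and (7). ∎

## 5. Matroids and highly connected graphs

**Proposition 9.** *Let $U$ be the family of spanning sets of a matroid of positive rank on $m$ elements. Suppose the matroid has $\tau\ge2$ pairwise disjoint bases. Then (1) holds whenever*
$$\frac{4m\ln m}{\tau-1}\le k\le m.$$

*Proof.* Let $r\le m/\tau$ be the rank. The hypothesis implies $\tau-1\ge4\ln\tau$, so $m\ge\tau\ge11$. The whole ground set has no pivotal element, so we may assume $p=k/m<1$. Sample $A$ from $\mathbb P_p$. The *corank* of a set is $r$ minus its rank.

Expose $A$ on the $\tau$ bases in turn, and let $c_i$ be the corank of the selected elements after $i$ bases. The next base contains $c_i$ elements that complete the selected set to a spanning set. Thus, conditionally on the past, $c_{i+1}$ is stochastically at most $\operatorname{Bin}(c_i,1-p)$. For $t\ge1$, it follows that
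$$\mathbb P_p(\operatorname{corank}A\ge t)\le\mathbb E\binom{c_\tau}t\le\binom rt(1-p)^{\tau t}.$$

If $b(A)=t$, deleting the pivotal elements leaves a set $A'$ of corank $t$. We have $\mathbb P_p(A)\le(1-p)^{-t}\mathbb P_p(A')$, and each $A'$ arises from at most $m^t$ sets $A$. Since $(1-p)^{\tau-1}\le m^{-4}$,
$$\mathbb P_p(b=t)\le\big(mr(1-p)^{\tau-1}\big)^t\le(\tau m^2)^{-t}.$$
Now (2) gives
$$\mathbb E_{\nu_k}(3m)^b\le1+(m+1)\sum_{t\ge1}\Big(\frac3{\tau m}\Big)^t=1+\frac{3(m+1)}{\tau m-3}\le\frac32.\qquad∎$$

**Proof of Theorem 3(a).** By the theorem of Nash-Williams and Tutte [7, 8], every $2\tau$-edge-connected graph has $\tau$ edge-disjoint spanning trees. We may therefore take $\tau\ge16\ln n-1$. Since $m\le n^2/2$, we have $\tau-1\ge8\ln m$. Proposition 9, applied to the graphic matroid, gives (1) for every $k>M$. Apply Theorem 5 and Lemma 6. ∎

**Proof of Theorem 2(a).** The range of $k$ is empty for $2\le n<20$. For $n\ge20$, use the $\tau=\lfloor n/2\rfloor$ edge-disjoint Hamilton paths of $K_n$. Then
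$$\frac{4m\ln m}{\tau-1}\le\frac{4n(n-1)}{n-3}\ln\frac{n^2}2\le8n\ln n.$$
Apply Proposition 9 and Theorem 5. ∎

## 6. The strong Sperner property

Throughout this section, $n$ is sufficiently large and $\mathcal C=\mathcal C(K_n)$. Let $N_i=|\mathcal C_i|$, and let $\mu_i$ be uniform on $\mathcal C_i$. Put
$$k_0=\lceil8n\ln n\rceil,\qquad k_1=m-k_0,\qquad q=\frac{17\ln n}n.$$
Theorem 2(a) handles the levels from $k_0$ upwards. We will couple each lower level directly to level $k_1$. In Lemmas 10–13, we assume $n-1\le a\le k_0$, and $H$ has law $\mu_a$. All estimates are uniform in $a$.

Given an edge set $F$, call a vertex *light* if its degree in $F$ is at most $n/5$.

**Lemma 10.** *Let $S,F$ be disjoint edge sets with $|F|\le k_0$. Suppose that every component of $([n],S)$ contains a light vertex, and that*
$$\Omega=\{J\in\mathcal C_a:S\subseteq J,\ J\cap F=\emptyset\}$$
*is nonempty. Then $\mathbb P(e\in H\mid H\in\Omega)\le q$ for every $e\notin S\cup F$.*

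*Proof.* First consider the graphs $J\in\Omega$ in which $e$ is a non-bridge edge. Replacing $e$ by any edge outside $J\cup F$ gives a member of $\Omega$. There are at least $m-2k_0$ choices, and each result arises at most $k_0$ times. These graphs therefore form a fraction at most $k_0/(m-2k_0)$ of $\Omega$.

Now consider the graphs $J\in\Omega$ in which $e$ is a bridge. Fix light vertices $u,v$ in the $S$-components of the two ends of $e$. They lie in different components of $J-e$. At least $n/2$ vertices $z\notin\{u,v\}$ satisfy $uz,vz\notin F$. For each such $z$, exactly one of $uz,vz$ joins the two components of $J-e$. Replace $e$ by that edge, which may be $e$ itself.

The result lies in $\Omega$. In it, the inserted edge is a bridge that separates $u$ from $v$ and is incident with $u$ or $v$. A connected graph has at most two such edges, so each result arises at most twice. This second class therefore forms a fraction at most $4/n$ of $\Omega$.

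Finally, $k_0/(m-2k_0)+4/n\le q$. ∎

**Lemma 11.** *Uniformly over $G\in\mathcal C_{k_1}$, we have $\mathbb P(H\subseteq G)\ge\exp(-O(\ln^2n))$.*

*Proof.* Let $F$ be the complement of $G$. At most $10k_0/n$ vertices are not light. For each of them, choose an edge of $G$ leading closer, in $G$, to the set of light vertices. These edges form a forest $S\subseteq G$ with $|S|=O(\ln n)$, and every component of $([n],S)$ contains a light vertex.

Let $S'\subset S$ and $e\in S\setminus S'$. If $J\in\mathcal C_a$ contains $S'$ but not $e$, then a cycle through $e$ in $J+e$ has an edge $f\notin S$. The graph $J+e-f$ is connected and contains $S'+e$, and each such graph arises at most $m-1$ times. Hence $\mathbb P(e\in H\mid S'\subseteq H)\ge1/m$. It follows that $\mathbb P(S\subseteq H)\ge m^{-|S|}$.

Condition on $S\subseteq H$, and exclude the edges of $F$ one at a time using Lemma 10. This gives
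$$\mathbb P(H\subseteq G)\ge m^{-|S|}(1-q)^{k_0}=\exp(-O(\ln^2n)).\qquad∎$$

**Lemma 12.** *The measures $\mu_a$ and $\mu_{k_1}$ can be coupled as $H\subseteq G$.*

*Proof.* Let $X\subseteq\mathcal C_a$ have measure $1-\alpha$. Let $Y$ be the family of $k_1$-edge graphs containing a member of $X$. We must show that $\mu_{k_1}(Y)\ge1-\alpha$. This is trivial if $Y=\mathcal C_{k_1}$. Otherwise, Lemma 11 applied to a graph in $\mathcal C_{k_1}\setminus Y$ gives
$$\alpha\ge\exp(-O(\ln^2n)). \tag{8}$$

We sample from $\mu_a$ using a stream of independent uniform edges of $K_n$. Start with $S=\emptyset$. On reading an edge $e\notin S$, add it to $S$ with probability
$$\frac1q\,\mathbb P(e\in H\mid S\subseteq H).$$
This is at most $1$ by Lemma 10 with $F=\emptyset$. Stop when $|S|=a$.

A step accepts an edge with probability $(a-|S|)/(qm)$, which depends only on $|S|$. Given acceptance, the edge is $e$ with probability $\mathbb P(e\in H\mid S\subseteq H)/(a-|S|)$. So the accepted sequence is distributed as a uniformly random ordering of $H$, and it is independent of the running time $T$.

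The time $T$ is distributed as the time needed to collect $a$ specified coupons, each appearing with probability $1/(qm)$ per step. Hence
$$\delta:=2\,\mathbb P(T>k_1/2)\le2a\Big(1-\frac1{qm}\Big)^{\lfloor k_1/2\rfloor}\le\exp\Big(-\frac n{40\ln n}\Big).$$

Run the procedure twice in succession. With probability at least $(1-\delta)(1-\alpha^2)$, both runs finish within the first $k_1$ steps and at least one output lies in $X$. Extend the set of edges seen in the first $k_1$ steps uniformly at random to a set of size $k_1$. By symmetry, this set has law $\nu_{k_1}$. Since $Y\subseteq\mathcal C_{k_1}$,
$$\mu_{k_1}(Y)\ge\nu_{k_1}(Y)\ge(1-\delta)(1+\alpha)(1-\alpha)\ge1-\alpha.$$
The last step uses $\alpha\ge2\delta$, which follows from (8). ∎

We next construct random maximal chains. For $n-1\le i<M$, invert the injection $\mathcal C_i\to\mathcal C_{i+1}$ of Lemma 6 on its image. From every other graph in $\mathcal C_{i+1}$, delete an arbitrary non-bridge edge. This defines a surjection $\mathcal C_{i+1}\to\mathcal C_i$, which we call a *descent map*. Iterating these maps from a uniform member of $\mathcal C_i$, where $i\le M$, visits each graph on a lower level with probability at least $1/N_i$.

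By (4), the equality $\binom m{k_1}=\binom m{k_0}$, and Lemma 6, we also have
$$N_{k_1}\ge N_{k_0}\ge N_a. \tag{9}$$

**Lemma 13.** *There is a random maximal chain $\mathcal P_a$ for which the probability $p_a(J)$ of containing $J\in\mathcal C_i$ satisfies*

- *$p_a(J)\ge1/N_a$ if $i\le a$;*
- *$p_a(J)\le1/N_a$ if $a\le i\le k_1$;*
- *$p_a(J)=1/N_i$ if $i\ge k_1$.*

*Proof.* Take $H\subseteq G$ from Lemma 12. Below $H$, use the descent maps. Between $H$ and $G$, add the edges of $G\setminus H$ in uniformly random order. Above $G$, use the couplings given by Theorem 2(a). Only the middle assertion needs checking.

If $a\le i\le k_1-a$, summing over the possible $H\subseteq J$ gives
$$p_a(J)\le\frac1{N_a}\binom i{i-a}\Big/\binom{k_1-a}{i-a}\le\frac1{N_a}.$$
If $k_1-a<i\le k_1$, then $m-i\le2k_0\le k_1-a$. Summing over the possible $G\supseteq J$ and using (9) gives
$$p_a(J)\le\frac1{N_{k_1}}\binom{m-i}{k_1-i}\Big/\binom{k_1-a}{k_1-i}\le\frac1{N_a}.\qquad∎$$

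**Proof of Theorem 2(b).** Fix $j\ge1$, at most the number of levels. By unimodality, we may take the $j$ largest levels to form an interval $[a,c]$. Let $\mathcal T$ be their union, and let $W$ be the smallest of their sizes. All other levels have size at most $W$.

We claim that there is a random maximal chain whose inclusion probabilities satisfy
$$p(J)\le1/W\quad(J\in\mathcal T),\qquad p(J)\ge1/W\quad(J\notin\mathcal T). \tag{10}$$

If $a>k_0$, take a chain that is uniform on each level from $k_0$ upwards, and extend it by the descent maps. Since $N_{k_0}\le W$, it satisfies (10).

Suppose instead that $a\le k_0$. By Lemma 6 and (9), $N_{k_1-1}>N_{k_1}\ge N_a\ge W$, so $c\ge k_1-1$. If $a=n-1$, the chain $\mathcal P_a$ satisfies (10). Otherwise $N_{a-1}\le W\le N_a$, so we can choose $\theta\in[0,1]$ with
$$\frac{\theta}{N_{a-1}}+\frac{1-\theta}{N_a}=\frac1W.$$
Use $\mathcal P_{a-1}$ with probability $\theta$ and $\mathcal P_a$ otherwise. By Lemma 13, this mixture satisfies (10). The claim is proved.

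Let $\mathcal F\subseteq\mathcal C$ contain no chain of $j+1$ elements. Then $\sum_{J\in\mathcal F}p(J)\le j=\sum_{J\in\mathcal T}p(J)$. Consequently,
$$\frac{|\mathcal F\setminus\mathcal T|}W\le\sum_{J\in\mathcal F\setminus\mathcal T}p(J)\le\sum_{J\in\mathcal T\setminus\mathcal F}p(J)\le\frac{|\mathcal T\setminus\mathcal F|}W.$$
So $|\mathcal F|\le|\mathcal T|$. ∎

## 7. Proof of Theorem 4

Let $U$ be the up-set of graphs containing a copy of $F$. We prove that there is $c=c(d)>0$ such that, for large $n$ and all $p\ge1/2$,
$$\mathbb P_p(G\notin U)\le\exp(-cn),\qquad \mathbb P_p\big(b(G)\ge\sqrt n\big)\le\exp(-cn^{3/2}). \tag{11}$$

**The first estimate.** We use the embedding argument of Alon and Füredi [1]. The Hajnal–Szemerédi theorem [5] says that a graph of maximum degree at most $D$ has a partition into $D+1$ independent sets whose sizes differ by at most one. Apply it to the square of $F$. We obtain $d^2+1$ classes of nearly equal size, each consisting of vertices at mutual $F$-distance at least $3$.

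Embed the classes in turn, mapping each bijectively onto itself. A vertex $v$ may be placed at $w$ if $w$ is adjacent in $G$ to the images of all previously embedded neighbours of $v$. For distinct pairs $(v,w)$ in the current class, these events involve disjoint sets of unexposed edges. Each has probability at least $2^{-d}$.

If a class of size $s$ cannot be embedded, Hall's theorem gives an $i\times(s+1-i)$ rectangle of forbidden placements for some $i$. This has probability at most
$$\sum_{i=1}^s\binom si\binom s{i-1}(1-2^{-d})^{i(s+1-i)}\le2\sum_{i\ge1}\Big(s^2(1-2^{-d})^{s/2}\Big)^i.$$
Summing over the classes proves the first estimate.

**The second estimate.** Suppose that $b(G)\ge\sqrt n$, and fix a copy $F'\subseteq G$ of $F$. It contains every pivotal edge. Greedily choose disjoint vertex sets $S,T$ with
$$|S|\ge\frac{\sqrt n}{d(d^2+1)},\qquad |T|\ge\frac n{2(d^2+1)},$$
such that every vertex of $S$ meets a pivotal edge, and the vertices of $S\cup T$ have mutual $F'$-distance at least $3$.

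For $x\in S$ and $z\in T$, interchanging $x$ and $z$ gives a copy of $F$ that avoids a pivotal edge at $x$. This copy is not contained in $G$. So $G$ misses a member of
$$\{xy:y\in N_{F'}(z)\}\cup\{zy:y\in N_{F'}(x)\}.$$
These sets have size at most $2d$, and they are disjoint for distinct pairs $(x,z)$. A union bound over $F'$, $S$ and $T$ gives
$$\mathbb P_p(b\ge\sqrt n)\le n!\,4^n\,(1-4^{-d})^{n^{3/2}/(2d(d^2+1)^2)}.$$
This proves (11).

Now let $k>M$, so that $(k-1)/m\ge1/2$. By (4), (2) and (11),
$$\nu_k(b\ge1)\le k(1-\rho_{k-1})\le m(m+1)\exp(-cn).$$
Also $b\le dn$ always. Therefore
$$\mathbb E_{\nu_k}(3m)^b\le1+(3m)^{\sqrt n}\,m(m+1)\exp(-cn)+(3m)^{dn}(m+1)\exp(-cn^{3/2})=1+o(1).$$
Theorem 5 and Lemma 6 complete the proof. ∎

## 8. Proof of Theorem 3(b)

The construction is a ring of cliques. It was suggested by the Seymour–Winkler–Sudan example of positive correlation among forests of a fixed size (see [4] and [6, Example 2]). We first find a down-set whose members are larger on average than those of its complement. We then attach a large clique, which turns this separation of means into a separation of modes.

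**Two families in a clique.** Fix two terminal vertices of $K_j$. Let $\mathcal A_j$ be its connected spanning subgraphs. Let $\mathcal B_j$ be its spanning subgraphs with exactly two components, each containing a terminal.

By a union bound, a proportion $O(j2^{-j})$ of all graphs on $j$ vertices are disconnected. A proportion $O(j^24^{-j})$ have an empty cut with at least two vertices on each side. Thus, up to exponentially small relative errors, $\mathcal A_j$ consists of all graphs, and $\mathcal B_j$ consists of the graphs with an isolated terminal. Writing $\operatorname{av}$ for the average number of edges, we obtain
$$\frac{|\mathcal B_j|}{|\mathcal A_j|}=(1+o(1))\,2^{2-j},\qquad \operatorname{av}\mathcal A_j-\operatorname{av}\mathcal B_j=\frac{j-1}2+o(1). \tag{12}$$

**Separating the means.** Let $N\to\infty$ and $L=8^N$. In a cycle of length $L+1$, replace one edge by a copy of $K_N$ and every other edge by a copy of $K_{2N}$. The ends of each replaced edge serve as the terminals. Call the resulting graph $\Gamma_0$.

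A spanning subgraph of $\Gamma_0$ is connected exactly when its restrictions to the cliques are all of type $\mathcal A$, except for at most one of type $\mathcal B$. Partition $\mathcal C(\Gamma_0)$ into $\mathcal U$ and $\mathcal D$, according to whether the restriction to $K_N$ has type $\mathcal A$ or $\mathcal B$. Then $\mathcal U$ is an up-set.

Put $h=\operatorname{av}\mathcal A_N+L\operatorname{av}\mathcal A_{2N}$. By (12), only a proportion $O(2^{-N})$ of the members of $\mathcal U$ have all restrictions of type $\mathcal A$. Hence
$$\operatorname{av}\mathcal D=h-\frac{N-1}2+o(1),\qquad \operatorname{av}\mathcal U=h-\frac{2N-1}2+o(1). \tag{13}$$

**Separating the modes.** Let $R$ be the number of edges of $\Gamma_0$. Put $s=4R^3$ and $T=\binom s2$, so that $T$ is even and $T\ge R^6$. Form $\Gamma$ by identifying one vertex of $\Gamma_0$ with one vertex of a new $K_s$. Then
$$\mathcal C(\Gamma)=\mathcal C(\Gamma_0)\times\mathcal A_s.$$
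Every cut of $\Gamma$ splits one of its cliques, so its edge-connectivity is at least $N-1$. Its number of vertices satisfies $n\le5R^3$, and $R\le2N^2(8^N+1)$. Thus, for large $N$,
$$\ln n\le(9\ln2+o(1))N\le7(N-1).$$

For $\mathcal X\in\{\mathcal D,\mathcal U\}$, let $g_{\mathcal X}(x)$ count the members of $\mathcal X\times\mathcal A_s$ with $T/2+x$ edges. Let $\xi\in[0,R]$ be the size of a uniform member of $\mathcal X$, and put
$$\psi(y)=\binom T{T/2+y}\Big/\binom T{T/2}.$$
Only $O(s2^{T-s})$ graphs on $s$ vertices are disconnected, and $\binom T{T/2}\ge2^T/(T+1)$. So, uniformly in the integer $x$,
$$\frac{g_{\mathcal X}(x)}{|\mathcal X|\binom T{T/2}}=\mathbb E\,\psi(x-\xi)+o(1/T).$$

For $|y|\le R+2$,
$$\psi(y)=\prod_{i=1}^{|y|}\Big(1-\frac{2i-1}{T/2+i}\Big)=1-\frac{2y^2}T+O\Big(\frac{R^4}{T^2}\Big).$$
Therefore, for $-2\le x\le R+2$,
$$\mathbb E\,\psi(x-\xi)=1-\frac2T\Big((x-\operatorname{av}\mathcal X)^2+\operatorname{Var}\xi\Big)+o(1/T).$$
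Since $\psi(y)$ is nonincreasing in $|y|$, outside this range $\mathbb E\,\psi(x-\xi)$ is at most its value at the nearer endpoint. It follows that, for large $N$, every maximizer of $g_{\mathcal X}$ lies within $1$ of $\operatorname{av}\mathcal X$. By (13), every maximizer of $g_{\mathcal D}$ exceeds every maximizer of $g_{\mathcal U}$.

Take a largest level of $\mathcal D\times\mathcal A_s$ together with a largest level of $\mathcal U\times\mathcal A_s$. The second level is the lower one and lies in an up-set disjoint from the first, so their union is an antichain. Its size is $\max g_{\mathcal D}+\max g_{\mathcal U}$. The two functions have no common maximizer, so this exceeds $g_{\mathcal D}(x)+g_{\mathcal U}(x)$ for every $x$. The antichain is therefore larger than every level of $\mathcal C(\Gamma)$. ∎
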